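\documentclass{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PT}{{\cal PT}}

\begin{document}
\title{On the square-integrable bound states and correlation functions of Calogero-type many-body problems with balanced loss and gain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known Calogero-type many-body systems with balanced loss and gain have been solved only when their conserved momenta are all equal, and their eigenfunctions are normalized by means of a box and of Stokes wedges. The case of independent momenta is analyzed for the long-range model. Quantization in Stokes wedges is shown to produce non-real energies, and the classical system is shown not to be Liouville integrable for three or more pairs of particles. A new family of models is then constructed, whose interactions reduce to the known long-range and short-range ones in a limit. For any number of pairs, these models have infinitely many exact eigenstates that are square-integrable on the real configuration space. The states form a basis of an invariant sector throughout the unbroken $\PT$ phase. Everywhere else, including the exceptional points, the spectrum in that sector is purely absolutely continuous. Correlation functions of all orders are obtained at finite particle number, both in a bound state and for a family of time-dependent states.
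\end{abstract}

{\bf keywords:} Balanced loss and gain; Calogero-type models; Bound states; Correlation functions; Non-integrability

\tableofcontents

\section{Introduction}

A damped oscillator acquires a Hamiltonian once it is paired with an amplified copy of itself \cite{bat}. Such a pair is unstable, but a linear coupling between its members can stabilize it. The coupled pair oscillates within a window of couplings, called the unbroken $\PT$ phase, and in the same window it has quantum eigenfunctions that decay along the real axes \cite{ben}. It is natural to ask how much of this survives for many pairs with nonlinear interactions. The difficulty is that the kinetic energy is indefinite, so that a potential does not confine the particles in the usual way.

The inverse-square models of Calogero and Sutherland \cite{cs} provide a testing ground. Ghosh and Sinha gave a Hamiltonian formulation for $m$ loss-gain pairs and introduced a translational invariant Calogero-type interaction among them \cite{gs}. Sinha and Ghosh \cite{sg} quantized this long-range model, together with a short-range one based on Ref.~\cite{jk}, and obtained exact levels and correlation functions. Their solution has three restrictions. First, the $m$ conserved momenta $k_j$ must be equal, and the case of independent $k_j$ is left open. Second, the wave functions are plane waves in $m$ directions, which have to be put in a box, while the other $m$ coordinates are rotated into Stokes wedges. Third, only correlation functions of even order are treated, and the explicit long-range formulas are those of the limit of large $m$.

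Later work produced a quasi-exactly solvable anharmonic example with space-dependent loss and gain \cite{lienard}. It was also shown that a strong Lorentz force makes the kinetic energy positive, with the linear Landau problem as the solved case \cite{taming}. The classical theory is reviewed in Ref.~\cite{review}. Recently, point spectra have been established for interacting systems with an indefinite kinetic energy, two degrees of freedom and no loss-gain term \cite{ghost}. No Calogero-type many-body system with balanced loss and gain seems to be known to have exact eigenstates in $L^2(\mathbb R^N)$.

The present article addresses all three restrictions, with the following results.
\begin{enumerate}
\item[(i)] The solution of Ref.~\cite{sg} for the long-range model does not extend to independent momenta. Whenever the $k_j$ are not all equal, there is an ordering of the particles for which every Stokes-wedge energy is non-real. For $m\ge3$ the classical system has no complete set of meromorphic integrals in involution.
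\item[(ii)] Both interactions of Ref.~\cite{sg} are limits of interactions that do support square-integrable bound states, with no box, complex contour or Lorentz force. The new models are solved completely in an invariant sector. The spectrum in this sector is pure point in the unbroken phase and purely absolutely continuous otherwise.
\item[(iii)] Their correlation functions are obtained for every order and every finite $m$. They are explicit for all couplings in the short-range case, and reduce exactly to those of the circular ensembles in the long-range case.
\end{enumerate}

The Jastrow factor used for (ii) is due to Murthy, Bhaduri and Sen \cite{mbs}, who studied ordinary particles in an isotropic planar trap and noted the link with the Sutherland model on a circle. A three-parameter family of excited states of that system was found in Ref.~\cite{bklms}. Higher-dimensional and nearest-neighbour versions appear in Refs.~\cite{ghosh96} and \cite{ajk}, and Jastrow states on general graphs are studied in Ref.~\cite{graph}. The point exploited here is that this factor is covariant under all linear maps of the plane. It is therefore compatible with an indefinite kinetic energy, an anisotropic potential and a loss-gain term at the same time. The matrix Riccati method for Gaussian states \cite{riccati} and the exponential form of Calogero eigenfunctions \cite{gp} are borrowed as well.

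The material is arranged in the following way. Section 2 fixes the Hamiltonian and its $\PT$ phases. Section 3 treats the long-range model with independent momenta. The new models are introduced and solved in section 4, and their correlation functions are computed in section 5. Section 6 collects the results and their limitations.

\section{The Hamiltonian and its $\PT$ phases}

Consider $N=2m$ particles with coordinates $x_1,\dots,x_{2m}$, and put $z_i^\pm=(x_{2i-1}\pm x_{2i})/\sqrt2$. The Hamiltonian of Refs.~\cite{gs,sg} is
\be
H=\sum_{i=1}^m\Big[P_{z_i^+}^2-P_{z_i^-}^2+\gamma\big(z_i^+P_{z_i^-}+z_i^-P_{z_i^+}\big)-\frac{\gamma^2}{4}\big((z_i^+)^2-(z_i^-)^2\big)\Big]+V,
\label{H}
\ee
where $\gamma\neq0$ and, in the quantum theory, $P_z=-i\partial_z$. Each particle is subject to loss or gain, since
\be
\ddot x_{2i-1}-2\gamma\dot x_{2i-1}+2\frac{\partial V}{\partial x_{2i}}=0,\qquad
\ddot x_{2i}+2\gamma\dot x_{2i}+2\frac{\partial V}{\partial x_{2i-1}}=0 .
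\ee
The two Calogero-type potentials of Ref.~\cite{sg} are
\begin{align}
V_I&=-\frac{\omega^2}{2}\sum_i(z_i^-)^2-U_g(z^-),\qquad U_g(z)=\sum_{i<j}\frac{g}{(z_i-z_j)^2},\label{VI}\\
V_{II}&=-\frac{\omega^2}{2}\sum_i(z_i^-)^2-\sum_{i=1}^{m-1}\frac{2\lambda(\lambda-1)}{(z_i^--z_{i+1}^-)^2}+\sum_{i=2}^{m-1}\frac{2\lambda^2}{(z_{i-1}^--z_i^-)(z_i^--z_{i+1}^-)} .\label{VII}
\end{align}
Their harmonic part is the case $\epsilon=-\omega^2$ of the potential of $m$ linearly coupled pairs,
\be
V_2=\frac14\sum_i\big[\omega_+^2(z_i^+)^2-\omega_-^2(z_i^-)^2\big],\qquad \omega_\pm^2=\omega^2\pm\epsilon .
\ee

A matrix notation will be convenient. With $r_i=(z_i^+,z_i^-)^T$ and $p_i=-i\nabla_i$, the Hamiltonian (\ref{H}) with $V=V_2$ reads
\be
H_2=\sum_{i=1}^m\big(p_i^TMp_i+r_i^TBp_i+r_i^TKr_i\big),
\label{H2}
\ee
where, in terms of Pauli matrices,
\be
M=\sigma_3,\qquad B=\gamma\sigma_1,\qquad K=\tfrac14\,{\rm diag}\,(\omega_+^2-\gamma^2,\ \gamma^2-\omega_-^2).
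\label{pair}
\ee
More generally, $r_i\in\mathbb R^d$ may describe a cell of several coupled pairs. Then $M$, $B$, $K$ are real $d\times d$ matrices, with $M$ and $K$ symmetric. It is assumed that a diagonal matrix $\sigma$ with entries $\pm1$ commutes with $M$ and $K$ and anticommutes with $B$. For a single pair, $\sigma=\sigma_3$. It follows that $\tr B=0$ and that $H_2$ commutes with the conjugation $(\PT\psi)(r_1,\dots,r_m)=\overline{\psi(\sigma r_1,\dots,\sigma r_m)}$.

The classical equations of one cell,
\be
\dot r=2Mp+B^Tr,\qquad \dot p=-Bp-2Kr,
\label{lin}
\ee
define a linear symplectic flow $\Phi(t)$. The phase is called \emph{unbroken} if $\Phi(t)$ is bounded. For the pair (\ref{pair}) with $\omega^2>0$, the squared frequencies are the roots $s$ of $s^2-(\omega_+^2+\omega_-^2-4\gamma^2)s+\omega_+^2\omega_-^2=0$, and the unbroken phase is the window \cite{ben}
\be
|\epsilon|<\omega^2,\qquad |\omega_+-\omega_-|>2|\gamma| .
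\label{window}
\ee
Its boundary consists of exceptional points, where $\Phi(t)$ has a Jordan block. The potentials $V_I$ and $V_{II}$ sit at the edge $\epsilon=-\omega^2$.

\section{Translational invariant Hamiltonian with independent momenta}

For $V=V_I$, conjugation by $\exp(\frac{i\gamma}{2}\sum_jz_j^+z_j^-)$ brings (\ref{H}) to the form $\sum_j[(P_{z_j^+}+\gamma z_j^-)^2-P_{z_j^-}^2]+V_I$. The momenta $P_{z_j^+}=k_j$ are conserved. Writing $z$ for $z^-$, one is left with
\be
H(k)=-\sum_jP_{z_j}^2-\Omega^2|z|^2-U_g(z)+2\gamma\,k\cdot z+|k|^2,\qquad \Omega^2=\frac{\omega^2}{2}-\gamma^2 .
\label{Hk}
\ee
For equal $k_j$ the linear term acts only on the centre of mass, which is the case solved in Ref.~\cite{sg}. Arbitrary real $k_j$ are considered in this section.

\subsection{Energies in the Stokes wedges}

Let $\Omega^2>0$, $g\ge0$ and $m\ge2$. The wedges of Ref.~\cite{sg} are centred on the imaginary axes. Put $z=iy$, restrict $y$ to the ordering $y_1<\dots<y_m$, and impose the usual vanishing condition on the walls $y_i=y_{i+1}$. Then (\ref{Hk}) becomes
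\be
h(k)=h_0+2i\gamma\,k\cdot y+|k|^2,\qquad h_0=-\Delta_y+\Omega^2|y|^2+U_g(y),
\ee
with $h_0$ defined by its Friedrichs extension. The centre of mass separates as a shifted oscillator, with the real levels $(2n+1)|\Omega|+\omega^2(\sum_jk_j)^2/(2m\Omega^2)$. Only the relative motion needs to be studied. Its Hamiltonian has the form $h_0'+T$ plus a real constant, where $h_0'$ is the relative part of $h_0$ and
\be
T=\frac{2i\gamma}{m}\sum_{i<j}(k_j-k_i)(y_j-y_i).
\ee
For equal momenta $T=0$, and the levels of Ref.~\cite{sg} are recovered.

The operator $h_0'$ dominates a Dirichlet oscillator. Hence its inverse lies in a Schatten class, and $T(h_0')^{-1/2}$ is bounded, so that $T(h_0')^{-1}$ is compact. Keldysh's theorem \cite{gk} states that, for a self-adjoint $h_0'$ with these two properties, $h_0'+T$ has a discrete spectrum and a complete system of root vectors. In particular it has infinitely many eigenvalues. If $\varphi$ is a normalized eigenfunction with eigenvalue $E$, then
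\be
{\rm Im}\,E=\frac{2\gamma}{m}\sum_{i<j}(k_j-k_i)\int(y_j-y_i)\,|\varphi|^2 .
\ee
Every integral on the right is positive. The particles can always be labelled so that $k_1\le\dots\le k_m$, and then no cancellation is possible. Thus, \emph{if the $k_j$ are not all equal, no eigenvalue is real in the ordering that matches that of the momenta.} The real spectrum found in Ref.~\cite{sg} is a special feature of equal momenta.

\subsection{Non-integrability for $m\geq3$}

For $m\le2$ the classical system is integrable. Its integrals are the $k_j$ and the energies of the centre-of-mass and relative motions in (\ref{Hk}). Let now $m\ge3$ and $g\neq0$, with $\omega$ arbitrary.

The tool is the theorem of Morales-Ruiz and Ramis \cite{mr}. Suppose that a complex analytic Hamiltonian system with $N$ degrees of freedom has $N$ functionally independent meromorphic integrals in involution. Then the differential Galois group of the variational equation along any non-constant solution has an abelian identity component. This algebraic group contains the monodromy group, which must therefore have an abelian subgroup of finite index.

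With a prime denoting $d/d\tau$ and $\tau=2t$, the equations of motion are
\be
z_i''=\gamma k_i-\Omega^2z_i+\sum_{j\ne i}\frac{g}{(z_i-z_j)^3},\qquad (z_i^+)'=k_i+\gamma z_i,\qquad k_i'=0 .
\label{eom}
\ee
Let $\zeta_1,\dots,\zeta_m$ be the zeros of the $m$-th Hermite polynomial. It is known \cite{abcop} that $\sum_{j\ne i}2(\zeta_i-\zeta_j)^{-3}=\zeta_i$, and that the symmetric matrix defined by $({\cal B}v)_i=6\sum_{j\ne i}(v_i-v_j)(\zeta_i-\zeta_j)^{-4}$ has the eigenvalues $s^2-1$, $s=1,\dots,m$. Choose $b$ with $b^4=g/2$, and a number $\beta\ne0$ with $27\beta^4\ne16\Omega^6$. Then $\gamma k=b\beta\zeta$ and $z=b\,\phi(\tau)\zeta$ solve (\ref{eom}) if $\phi''=\beta-\Omega^2\phi+\phi^{-3}$. Take the solution with
\be
(\phi')^2=W(\phi):=2\beta\phi-\Omega^2\phi^2-\phi^{-2}.
\label{curve}
\ee
The condition on $\beta$ makes all zeros of $W$ simple.

The variations with $\delta k=0$ form an invariant subsystem. Within it, $\delta z$ obeys the closed equation $\delta z''+(\Omega^2+\phi^{-4}{\cal B})\delta z=0$. Since $m\ge3$, the eigenvalue $8$ occurs. With $\phi$ as the independent variable, the corresponding component $\xi$ satisfies
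\be
W\frac{d^2\xi}{d\phi^2}+\frac12\frac{dW}{d\phi}\frac{d\xi}{d\phi}+\Big(\Omega^2+\frac{8}{\phi^4}\Big)\xi=0 .
\label{nve}
\ee
All singular points of (\ref{nve}) are regular. The exponents are $-2$ and $4$ at $\phi=0$, and $0$ and $\frac12$ at the zeros of $W$. At infinity the solutions behave as $\phi^{\pm1}$ if $\Omega\ne0$, and as $\phi^0$, $\phi^{1/2}$ if $\Omega=0$.

A series $\xi=\sum_{p\ge-2}c_p\phi^p$ solves (\ref{nve}) only if
\be
(p+2)(4-p)\,c_p+\beta(p-3)(2p-7)\,c_{p-3}+\Omega^2(p-3)(5-p)\,c_{p-4}=0 .
\ee
Starting from $c_{-2}=1$, one finds $c_{-1}=c_0=0$ and $c_1=-10\beta/9$. The equation for $p=4$ then reads $-10\beta^2/9=0$, which is false. A logarithm therefore occurs. The monodromy around $\phi=0$ is a non-trivial unipotent matrix, whose only invariant line is spanned by the solution $\xi_1=\phi^4(1+\dots)$.

Suppose this line were invariant under the whole monodromy group. Then $d\ln\xi_1/d\phi$ would be rational with simple poles. Its residue is $4$ at the origin and non-negative at every other finite point. The sum of these residues is the growth exponent of $\xi_1$ at infinity, which is at most $1$. This is a contradiction. The monodromy group thus contains two unipotent elements with different invariant lines, and its Zariski closure contains $SL(2,\mathbb C)$.

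It remains to return to the full phase space. Passing from the $\phi$-plane to the curve (\ref{curve}) replaces the monodromy group by a subgroup of index at most two, whose closure still contains $SL(2,\mathbb C)$. The coordinates $z_i^+$ are integrals of one-forms on this curve, so every commutator of loops lifts to a closed loop on the full solution. The monodromy of (\ref{nve}) along the full solution therefore contains the commutator subgroup, whose closure is $SL(2,\mathbb C)$. Such a group has no abelian subgroup of finite index.

Consequently, \emph{for $m\ge3$, $g\neq0$ and $\gamma\ne0$, the Hamiltonian (\ref{H}) with $V=V_I$ does not have $2m$ independent integrals in involution that are meromorphic on the complexified phase space.} This also excludes a complete family of commuting operators with independent meromorphic classical limits.

\section{Calogero-type systems with square-integrable bound states}

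The plane waves in Ref.~\cite{sg} come from translational invariance. The factor $\prod_{i<j}|z_i^--z_j^-|^\lambda$ is replaced in this section by one that allows the parameters to lie inside the window (\ref{window}).

\subsection{The potentials}

Let $m\ge d\ge2$. Let $X$ be the $m\times d$ matrix with rows $r_i^T$, and let $G=X^TX=\sum_ir_ir_i^T$. Denote by $X_I$ the $d\times d$ minor of $X$ formed from a set $I$ of $d$ rows. For arbitrary couplings $\lambda_I\ge0$, define
\be
J=\prod_I|X_I|^{\lambda_I},\qquad V_J=\frac1J\sum_{i=1}^m\nabla_i^TM\nabla_iJ,\qquad H=H_2+V_J .
\label{model}
\ee
The potential $V_J$ is real, rational and homogeneous of degree $-2$, and it does not depend on $B$ or $K$. It is smooth on the open set ${\cal O}$ where $J\ne0$, and $H$ commutes with $\PT$. With $\kappa=\sum_I\lambda_I$, one has $J(XA)=|\det A|^\kappa J(X)$ for every invertible real $d\times d$ matrix $A$. Differentiation at $A=\mathbb I$ gives
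\be
\sum_{i=1}^m r_i\,(\nabla_i\ln J)^T=\kappa\,\mathbb I .
\label{euler}
\ee
The couplings will enter the spectrum only through
\be
\nu=\kappa+\frac m2 .
\ee

For the pairs (\ref{pair}), the minors are $X_{ij}=z_i^+z_j^--z_i^-z_j^+=x_{2i}x_{2j-1}-x_{2i-1}x_{2j}$. With $\lambda_{ji}=\lambda_{ij}$, the Hamiltonian (\ref{model}) is (\ref{H}) with $V=V_2+V_J$ and
\be
V_J=-\sum_{i=1}^m\ \sum_{j,l\ne i}\lambda_{ij}(\lambda_{il}-\delta_{jl})\,\frac{z_j^+z_l^+-z_j^-z_l^-}{X_{ij}X_{il}} .
\label{VJ}
\ee
It consists of four-body and six-body terms in the $x_i$. Two choices will be singled out:
\begin{itemize}
\item the long-range model, with $\lambda_{ij}=\lambda$ for all $i<j$ and $\nu=\frac m2+\frac\lambda2m(m-1)$;
\item the short-range model, with $\lambda_{i,i+1}=\lambda$, all other couplings zero, and $\nu=\frac m2+\lambda(m-1)$.
\end{itemize}
Replace every $z_j^+$ by $z_j^++\Lambda$ and let $\Lambda\to\infty$. The fraction in (\ref{VJ}) tends to $1/[(z_j^--z_i^-)(z_l^--z_i^-)]$. In the long-range model the terms with $j\ne l$ then cancel in triples, leaving $-U_g$ with $g=2\lambda(\lambda-1)$. In the short-range model the limit is the inverse-square part of (\ref{VII}). Both interactions of Ref.~\cite{sg} are thus recovered.

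\subsection{Time-dependent solutions and self-adjointness}

Let $Z$ be a complex symmetric $d\times d$ matrix with $S={\rm Im}\,Z$ positive definite. Such matrices form the Siegel half-space. The function
\be
\psi_Z=J\,\exp\Big(\frac i2\tr ZG\Big)
\ee
belongs to $L^2(\mathbb R^{md})$. When $H$ acts on it, the second derivatives of $J$ cancel against $V_J$, and the first derivatives are removed by (\ref{euler}). Using $\tr B=0$, the result is
\be
H\psi_Z=\big[\tr\big({\cal R}(Z)G\big)-2i\nu\tr MZ\big]\psi_Z,\qquad
{\cal R}(Z)=ZMZ+\tfrac12(BZ+ZB^T)+K .
\label{key}
\ee
Let ${\cal D}$ be the span of the functions $f(G)\psi_Z$ with $f$ a polynomial. These are the derivatives of $\psi_Z$ with respect to $Z$, so $H{\cal D}\subset{\cal D}$. Define the \emph{collective sector} ${\cal H}_J$ as the closed subspace of all square-integrable functions of the form $Jf(G)$. If $Jf(G)\in{\cal H}_J$ is orthogonal to all $\psi_Z$ with $S=\mathbb I$, then the image of the finite measure $\bar fJ^2e^{-\tr G/2}dX$ under $X\mapsto G$ has a vanishing Fourier transform. Hence $Jf(G)=0$, and the $\psi_Z$ span a dense subspace of ${\cal H}_J$.

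The substitution $X\to XS^{-1/2}$ gives $\|\psi_Z\|^2=C_J(\det S)^{-\nu}$, with $C_J$ independent of $Z$. Put $Y=Z-\bar Z'$. Analytic continuation and differentiation in $Y$ give
\be
\langle\psi_{Z'},\psi_Z\rangle=C_J\det\Big(\frac{Y}{2i}\Big)^{-\nu},\qquad
\langle\psi_{Z'},G\psi_Z\rangle=2i\nu\,Y^{-1}\langle\psi_{Z'},\psi_Z\rangle .
\label{overlap}
\ee
By (\ref{key}) and (\ref{overlap}), the difference $\langle\psi_{Z'},H\psi_Z\rangle-\langle H\psi_{Z'},\psi_Z\rangle$ is proportional to
\be
\tr\big[({\cal R}(Z)-{\cal R}(\bar Z'))Y^{-1}\big]-\tr M(Z+\bar Z').
\ee
This vanishes, because ${\cal R}(Z)-{\cal R}(\bar Z')=ZMY+YM\bar Z'+\frac12(BY+YB^T)$. Differentiation in $Z$ and $\bar Z'$ shows that $H$ is symmetric on ${\cal D}$.

Let the matrices $Q(t)$, $P(t)$ solve (\ref{lin}) in place of $r$, $p$, with $Q(0)=\mathbb I$ and $P(0)=Z$. The flow is real and symplectic, so
\be
Q^TP-P^TQ=0,\qquad Q^\dagger P-P^\dagger Q=2iS .
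\label{sympl}
\ee
Hence $Q$ is invertible, and $Z(t)=PQ^{-1}$ is symmetric with imaginary part $(Q^\dagger)^{-1}SQ^{-1}>0$. Equation (\ref{lin}) gives $\dot Z=-2{\cal R}(Z)$ and $\frac{d}{dt}\ln\det Q=2\tr MZ$. Comparison with (\ref{key}) shows that
\be
\Psi(t)=(\det Q(t))^{-\nu}\,\psi_{Z(t)}
\label{evol}
\ee
is an exact solution of $i\partial_t\Psi=H\Psi$ with constant norm. The same calculation applies when $B$ and $K$ depend on time.

Self-adjointness is not automatic here, since the kinetic energy is indefinite and the potential is singular. It follows from (\ref{evol}) by Nelson's argument \cite{rs}. Suppose that $\varphi\in{\cal H}_J$ satisfies $(H|_{\cal D})^*\varphi=\pm i\varphi$. Then $F(t)=\langle\varphi,\Psi(t)\rangle$ is bounded and obeys $\dot F=\mp F$. So $F(0)=0$ for all $Z$, and $\varphi=0$. Thus $H$ is essentially self-adjoint on ${\cal D}$ as an operator in ${\cal H}_J$. Its closure is denoted by $H_J$.

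On the full space, integration by parts shows that $H$ is symmetric on $C_c^\infty({\cal O})+{\cal D}$. This domain is $\PT$ invariant. By von Neumann's theorem, a symmetric operator commuting with a conjugation has self-adjoint extensions \cite{rs}. Each such extension contains $H_J$. Its resolvents therefore preserve ${\cal H}_J$, and $H_J$ is a direct summand of it.

If every non-zero $\lambda_I$ exceeds $3/2$, no choice of boundary condition is involved at all. Take a smooth function $\eta$ that vanishes near $0$ and equals $1$ outside $[-1,1]$. Put $\chi_\delta=\prod_I\eta(X_I/\delta)$, where products and sums now run over the $I$ with $\lambda_I>0$. For $\psi\in{\cal D}$, uniformly in $\delta$,
\be
\big|[H,\chi_\delta]\psi\big|\le C\,e^{-c\tr G}\,J\sum_IX_I^{-2}
\ee
with positive constants $C$, $c$. The right side is square-integrable, because $|X_I|^s$ is integrable against a Gaussian for $s>-1$. The left side tends to zero pointwise on ${\cal O}$ as $\delta\to0$. By dominated convergence, followed by a cut-off at large $X$, $\psi$ lies in the domain of the closure of $H|_{C_c^\infty({\cal O})}$. In this case $H_J$ is a direct summand of \emph{every} self-adjoint extension of that operator.

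\subsection{Solution in the unbroken phase}

If $\Phi(t)$ is bounded, its closure is a compact subgroup of $Sp(2d,\mathbb R)$. Every such subgroup is conjugate to a subgroup of $U(d)$ and so fixes a point $Z_0$ of the Siegel half-space. Thus ${\cal R}(Z_0)=0$. For this initial value $Q=e^{tA}$, with $A=2MZ_0+B^T$, and $Q^\dagger S_0Q=S_0$, with $S_0={\rm Im}\,Z_0$. Therefore $A$ is diagonalizable with imaginary eigenvalues:
\be
\ell_a^TA=i\Omega_a\ell_a^T,\qquad \Omega_a\in\mathbb R,\qquad a=1,\dots,d .
\ee
By (\ref{key}), $\psi_0:=\psi_{Z_0}$ is an eigenstate with energy $E_0=-i\nu\tr A=\nu\sum_a\Omega_a$. The product rule gives
\be
\psi_0^{-1}H\psi_0=E_0+{\cal E}-{\cal L}_M,
\ee
where, for a symmetric matrix $C$,
\be
{\cal E}=-i\sum_i(Ar_i)^T\nabla_i,\qquad {\cal L}_C=\sum_i(\nabla_i+2\nabla_i\ln J)^TC\,\nabla_i .
\ee

Three properties of these operators are needed. First, (\ref{euler}) implies, for symmetric $\Theta$,
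\be
{\cal L}_C\,e^{\tr\Theta G}=4\big[\tr(\Theta C\Theta G)+\nu\tr C\Theta\big]e^{\tr\Theta G}.
\label{bessel}
\ee
Expansion in $\Theta$ shows that ${\cal L}_C$ maps polynomials in $G$ to polynomials in $G$ and lowers the degree by one. On such polynomials it depends on $J$ and $m$ only through $\nu$. These are the Bessel operators of the cone of positive matrices \cite{fk}.

Second, the ${\cal L}_C$ commute with each other on polynomials in $G$. Indeed, by (\ref{bessel}) a commutator is a polynomial in $\nu$. It vanishes at $\nu=m/2$ for every $m\ge d$, since for $J=1$ the operators have constant coefficients in $X$. It therefore vanishes for all $\nu$.

Third, $[{\cal E},\nabla_i]=iA^T\nabla_i$, and ${\cal E}\ln J$ is constant by (\ref{euler}). Hence $[{\cal E},{\cal L}_C]=i{\cal L}_{AC+CA^T}$.

The imaginary part of ${\cal R}(Z_0)=0$ can be written as $AS_0^{-1}+S_0^{-1}A^T=4iM$. With ${\cal L}=\frac14{\cal L}_{S_0^{-1}}$, the third property gives $[{\cal E},{\cal L}]=-{\cal L}_M$, and the second then gives
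\be
{\cal E}-{\cal L}_M=e^{-{\cal L}}\,{\cal E}\,e^{{\cal L}} .
\ee
The exponential series terminate on polynomials. The variables $u_{ab}=\ell_a^TG\ell_b$, $a\le b$, form a basis of the linear functions of $G$, and ${\cal E}u_{ab}=(\Omega_a+\Omega_b)u_{ab}$. The eigenfunctions and energies are therefore
\be
\psi_{\{n\}}=\psi_0\;e^{-{\cal L}}\prod_{a\le b}u_{ab}^{\,n_{ab}},\qquad
E_{\{n\}}=\nu\sum_{a=1}^d\Omega_a+\sum_{a\le b}n_{ab}(\Omega_a+\Omega_b),
\label{spec}
\ee
with $n_{ab}=0,1,2,\dots$

Since $e^{-{\cal L}}$ is invertible on polynomials, these functions are linearly independent and span all $f(G)\psi_0$. If $\varphi\in{\cal H}_J$ is orthogonal to them, every derivative of the holomorphic function $Z\mapsto\langle\varphi,\psi_Z\rangle$ vanishes at $Z_0$. The function is then identically zero, and $\varphi=0$. Thus, \emph{in the unbroken phase the states (\ref{spec}) are square-integrable on $\mathbb R^{md}$ and complete in ${\cal H}_J$, so that $H_J$ has pure point spectrum.}

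They carry $d(d+1)/2$ quantum numbers. For $m=d=2q$, that is for $N=4q^2$ particles, this number is $N/2+q$, and ${\cal H}_J$ is the whole $O(m)$-invariant subspace. The long-range solution of Ref.~\cite{sg} carries $N/2+1$ quantum numbers.

\subsection{Spectrum outside the unbroken phase}

If $\Phi(t)$ is unbounded, its generator has either a Jordan block or a pair of eigenvalues with opposite non-zero real parts. In both cases $\|\Phi(t)\|\ge c|t|$ for large $|t|$. Fix $Z$, and define
\be
\alpha_+=\frac1{2i}S^{-1/2}(P-\bar ZQ)S^{-1/2},\qquad \alpha_-=\frac1{2i}S^{-1/2}(P-ZQ)S^{-1/2}.
\ee
Equations (\ref{overlap}) and (\ref{evol}) give
\be
\big|\langle\psi_Z,e^{-iH_Jt}\psi_Z\rangle\big|=\|\psi_Z\|^2\,|\det\alpha_+|^{-\nu},
\label{return}
\ee
while (\ref{sympl}) gives $\alpha_+^\dagger\alpha_+=\mathbb I+\alpha_-^\dagger\alpha_-$. All singular values of $\alpha_+$ are thus at least $1$, and $\|\alpha_\pm\|\le|\det\alpha_+|$.

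The initial data $(\mathbb I,Z)$ and their complex conjugates span the complexified phase space. So $\Phi(t)$ is a fixed linear function of $\alpha_\pm$ and $\bar\alpha_\pm$, and $\|\Phi(t)\|\le C|\det\alpha_+|$. The amplitude (\ref{return}) is therefore $O(|t|^{-\nu})$. As $\nu\ge1$, it is square-integrable in $t$, and by Plancherel's theorem the spectral measure of $\psi_Z$ has a density.

The $\psi_Z$ span a dense subspace. Hence \emph{outside the unbroken phase, exceptional points included, the spectrum of $H_J$ is purely absolutely continuous.} The location of the transition is independent of the couplings $\lambda_I$ and of $m$.

\subsection{Solution for $m$ interacting pairs}

For the matrices (\ref{pair}) in the window (\ref{window}), define an angle $\vartheta$ by
\be
\sin\vartheta=\frac{2\gamma}{\omega_--\omega_+},\qquad\cos\vartheta>0 .
\ee
Write the diagonal entries of $Z_0$ as $is_\pm$ and the off-diagonal entry as $c$. The equation ${\cal R}(Z_0)=0$ becomes
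\be
s_\pm^2+\Big(c\mp\frac\gamma2\Big)^2=\frac{\omega_\pm^2}{4},\qquad s_+\Big(c+\frac\gamma2\Big)=s_-\Big(c-\frac\gamma2\Big).
\ee
It is solved by $s_\pm=\frac12\omega_\pm\cos\vartheta$ and $c\mp\frac\gamma2=\frac12\omega_\pm\sin\vartheta$. Thus
\be
\psi_0=\prod_{i<j}|X_{ij}|^{\lambda_{ij}}\prod_{i=1}^m\exp\Big\{-\frac{\cos\vartheta}{4}\big[\omega_+(z_i^+)^2+\omega_-(z_i^-)^2\big]+\frac{i\sin\vartheta}{4}(\omega_++\omega_-)z_i^+z_i^-\Big\},
\label{psi0}
\ee
which decays in all $2m$ real directions. Further,
\be
A=\begin{pmatrix}i\omega_+\cos\vartheta&\omega_-\sin\vartheta\\-\omega_+\sin\vartheta&-i\omega_-\cos\vartheta\end{pmatrix},\qquad
\Omega_{1,2}=\frac12\Big[(\omega_+-\omega_-)\cos\vartheta\pm\sqrt{(\omega_++\omega_-)^2-4\gamma^2}\Big],
\ee
and $\ell_a^T=\big(\omega_+\sin\vartheta,\ i(\omega_+\cos\vartheta-\Omega_a)\big)$. The energies are
\be
E=(\nu+2n_{11}+n_{12})\,\Omega_1+(\nu+2n_{22}+n_{12})\,\Omega_2 .
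\ee
Since $\Omega_1\Omega_2=-\omega_+\omega_-<0$, they are unbounded in both directions, as expected for an indefinite kinetic energy on real space. The state $\psi_0$ is the vacuum of the quantum numbers $n_{ab}$, but not a state of lowest energy.

\section{Correlation functions}

In this section $d=2$, and the system is in any state $\psi_Z$. The bound state (\ref{psi0}) corresponds to $S=\frac12\cos\vartheta\,{\rm diag}(\omega_+,\omega_-)$. The time-dependent state (\ref{evol}), in either phase, corresponds to $S={\rm Im}\,Z(t)$. Introduce polar coordinates by $S^{1/2}r_i=\rho_i(\cos\theta_i,\sin\theta_i)^T$. Then $|X_{ij}|=(\det S)^{-1/2}\rho_i\rho_j|\sin(\theta_i-\theta_j)|$, and
\be
|\psi_Z|^2=(\det S)^{-\kappa}\prod_i\rho_i^{2a_i}e^{-\rho_i^2}\prod_{i<j}|\sin(\theta_i-\theta_j)|^{2\lambda_{ij}},\qquad a_i=\sum_{j\neq i}\lambda_{ij}.
\label{factor}
\ee
The radii are independent of each other and of the angles. The joint probability density of the pairs $i_1<\dots<i_n$, that is of $2n$ particles, is therefore
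\be
D(\theta_{i_1},\dots,\theta_{i_n})\prod_{s=1}^nw_{a_{i_s}}(r_{i_s}),\qquad
w_a(r)=\frac{\sqrt{\det S}}{\pi\Gamma(a+1)}\,(r^TSr)^a\,e^{-r^TSr}.
\label{joint}
\ee
Here $D$ is the marginal of the angular factor in (\ref{factor}), normalized to have unit average.

A correlation function of odd order follows from (\ref{joint}) by one further integration. In particular, each single angle is uniformly distributed. So the coordinate $x=v^Tr_i$ of one particle, with $v=(1,\pm1)^T/\sqrt2$, has the density
\be
\frac{1}{\pi L\,\Gamma(a_i+1)}\int_{-\infty}^{\infty}\Big(\frac{x^2}{L^2}+y^2\Big)^{a_i}e^{-x^2/L^2-y^2}dy
=\frac{e^{-x^2/L^2}}{\sqrt\pi\,L\,\Gamma(a_i+1)}\,U\Big(-a_i,\frac12-a_i,\frac{x^2}{L^2}\Big),
\ee
where $L^2=v^TS^{-1}v$ and $U$ is Tricomi's function. In the bound state (\ref{psi0}),
\be
\langle x^2\rangle=\frac{a_i+1}{2\cos\vartheta}\Big(\frac1{\omega_+}+\frac1{\omega_-}\Big),
\ee
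which diverges at both edges of the window (\ref{window}).

\subsection{Correlation functions for the long-range model}

Here $a_i=a=\lambda(m-1)$ for all $i$. Since $2|\sin(\theta_i-\theta_j)|=|e^{2i\theta_i}-e^{2i\theta_j}|$, the doubled angles follow the circular ensemble of size $m$ and Dyson index $2\lambda$. Dyson's integral \cite{forrester} gives the norm,
\be
\|\psi_Z\|^2=\frac{[\pi\Gamma(a+1)]^m\,\Gamma(1+\lambda m)}{2^{\lambda m(m-1)}\,\Gamma(1+\lambda)^m\,(\det S)^{\nu}} .
\ee
The $n$-pair correlation function is $m!/(m-n)!$ times the density (\ref{joint}). For every $n\le m$ it equals
\be
R_n(r_1,\dots,r_n)=(2\pi)^n\,R_n^{\rm circ}(2\theta_1,\dots,2\theta_n)\prod_{j=1}^nw_a(r_j),
\ee
where $R_n^{\rm circ}$ is the $n$-point function of that ensemble. No limit of large $m$ is involved. For $\lambda=1$ the standard kernel of the unitary ensemble gives
\be
R_n=\det\left[\frac{\sin m(\theta_j-\theta_l)}{\sin(\theta_j-\theta_l)}\right]_{j,l=1}^n\ \prod_{j=1}^nw_{m-1}(r_j).
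\ee
For $\lambda=\frac12$ and $\lambda=2$, $R_n^{\rm circ}$ is one of Dyson's quaternion determinants. For any positive integer $\lambda$ it is given by a generalized hypergeometric function \cite{forrester}.

\subsection{Correlation functions for the short-range model}

Here $a_1=a_m=\lambda$, and $a_i=2\lambda$ otherwise. By (\ref{factor}), the increments $\theta_{i+1}-\theta_i$ are independent, each with a density proportional to $|\sin\theta|^{2\lambda}$. The integral
\be
\frac1\pi\int_0^\pi(2\sin\theta)^{2\lambda}\cos2l\theta\,d\theta=\frac{(-1)^l\,\Gamma(1+2\lambda)}{\Gamma(1+\lambda+l)\,\Gamma(1+\lambda-l)}
\ee
shows that their normalized Fourier coefficients are $(-\lambda)_l/(1+\lambda)_l$, in Pochhammer's notation. Integrating out the intermediate angles multiplies these coefficients. For every real $\lambda>0$ and every $n\le m$, one obtains
\be
D=\prod_{s=1}^{n-1}T_{i_{s+1}-i_s}(\theta_{i_{s+1}}-\theta_{i_s}),\qquad
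T_q(\theta)=1+2\sum_{l\ge1}\left[\frac{(-\lambda)_l}{(1+\lambda)_l}\right]^q\cos2l\theta .
\ee
The series converges absolutely, since the bracket is $O(l^{-1-2\lambda})$, and it terminates for integer $\lambda$. In particular,
\be
\langle\cos2(\theta_i-\theta_j)\rangle=\Big(-\frac{\lambda}{1+\lambda}\Big)^{|i-j|}.
\ee
The correlation length along the chain is $1/\ln(1+1/\lambda)$. The loss-gain parameter enters only through the matrix $S$.

\section{Summary and discussion}

The problem of independent momenta raised in Ref.~\cite{sg} has been examined for the long-range potential. Quantization in Stokes wedges loses the reality of the spectrum as soon as two momenta differ. The classical system is integrable for one or two pairs and is not meromorphically integrable for three or more.

Bound states in the ordinary sense have been obtained by replacing coordinate differences with determinants of pair coordinates. The resulting interactions contain those of Ref.~\cite{sg} as limits, and the loss-gain terms are unchanged. In the collective sector the Hamiltonian is self-adjoint, and a complete set of square-integrable eigenstates has been given throughout the unbroken phase. The spectrum in that sector turns absolutely continuous exactly where the linear cell loses stability. Correlation functions of all orders have been found at finite particle number, in the vacuum and in time-dependent states. The signature of $M$ was not used in sections 4.2--4.4, so the construction also covers the positive kinetic energies of Ref.~\cite{taming}.

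The limits of these results should be stated. The non-integrability is a classical statement, proved for $V_I$ only, and it does not exclude isolated exact eigenstates with unequal momenta. The new models are solved in the sector ${\cal H}_J$, and nothing is claimed about its orthogonal complement. For pairs, their energies are unbounded from below. Whether the entire spectrum is pure point in the unbroken phase, and whether $V_{II}$ is also non-integrable, remain open.

\end{document}
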